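# Density tail and invisible vortices of a rotating Bose-Einstein condensate in an anisotropic harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact stable solutions of the lowest Landau level Gross-Pitaevskii equation in an anisotropic harmonic trap, uniformly in the number of vortices. We prove that at a distance $d$ outside the Thomas-Fermi ellipse the density is at most $e^{-d^2+O(d)}$, up to an explicit macroscopic distance, and that this law is attained near every normal to the edge. The known analytical solution gives $e^{-2d^2}$ and is therefore not exact in this region. We also prove that on crossing the edge the mean vortex density drops to a value between $4/9$ and $1/2$ of its bulk value.

---

A condensate rotating at nearly the trap frequency occupies the lowest Landau level (LLL) [1]. Its vortices form an almost triangular lattice, and its coarse grained density is an inverted parabola [2]. An approximate analytical solution with these properties was constructed in [3] and extended to anisotropic traps by Matveenko [4]. For ground states in a symmetric trap, the parabola, the lattice and its elastic deformation have since been established rigorously [5,6]. Much less is known outside the cloud. There the wave function has infinitely many "invisible" vortices, whose distribution was posed as an open question in [7].

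We obtain below the decay law and two-sided bounds on the vortex density in this region. No ansatz and no assumption about the lattice is used.

We consider two-dimensional bosons with contact repulsion in a rotating harmonic trap. We take the dimensionless coordinate of Ref. [4], denoted here by $z=x+iy$, and its parameters $\nu,\omega_t^\pm,\mu,g$. If $f$ is the analytic function used there, put $F\propto fe^{z^2\tanh\nu/2}$ and $u=Fe^{-|z|^2/2}$. With a suitable constant factor, the projected Gross-Pitaevskii equation becomes

$$\Pi(|u|^2u)=\Pi(Wu),\qquad W=\frac{R^2-x^2/\gamma-\gamma y^2}{R},\tag{1}$$

$$\Pi v(z)=\frac1\pi\int e^{z\bar w-|z|^2/2-|w|^2/2}\,v(w)\,d^2w .$$

Here $\gamma=(1+\tanh\nu)/(1-\tanh\nu)\ge1$ and $R^2=(\mu-\omega_t^+)/(\omega_t^+-\omega_t^-)+\cosh^2\nu$. The cloud is the ellipse $D=\{W\ge0\}$, with semiaxes $R\gamma^{\pm1/2}$. The vortices are the zeros $z_j$ of $F$, counted with multiplicity, and their bulk density is $1/\pi$. We write $d(z)$ for the distance to $D$, and $z\cdot w=\mathrm{Re}\,z\bar w$.

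We treat solutions with $(1+|z|)u\in L^2$ which are *stable*: the second variation of $\int(|u|^4/2-W|u|^2)$ is nonnegative for LLL functions $v$ with $\mathrm{Re}\int\bar uv=0$. All ground states and all local energy minima at fixed particle number are stable. For such $v$, stability implies

$$\int W|v|^2\le3\int|u|^2|v|^2 .\tag{2}$$

The magnetic translate $F_\zeta(w)=F(\zeta+w)e^{-w\bar\zeta-|\zeta|^2/2}$ solves Eq. (1) with $W(\zeta+w)$, and rotations act similarly. We may therefore use the *edge frame* of any point $p\in\partial D$, with origin at $p$ and $x$ along the outward normal. If $h$ is the distance from the center of $D$ to the tangent at $p$, then in this frame

$$W=-\frac{2R}{h}x-q(z),\qquad q=\frac{R}{h^2}x^2+\frac{h^2}{R^3}(y-\beta x)^2 .\tag{3}$$

Here $\beta$ is real, $\gamma^{-1/2}\le h/R\le\gamma^{1/2}$, and $q\le\gamma|z|^2/R$. Define

$$d_*=\frac{4hR^4}{h^4-R^4}\quad(h>R),\qquad d_*=\infty\quad(h\le R).$$

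In every direction $d_*$ is at least of order $R$.

**Theorem.** Fix $\gamma$ and $0<\eta<1$. There are constants $C,c>0$, depending only on $\gamma$ and $\eta$, such that every stable solution with $R\ge C$ has the following properties.

**(A)** On every outward normal, for $0\le d\le(1-\eta)d_*$,

$$|u|^2\le e^{-d^2+C(1+d)} .$$

**(B)** In every edge frame and for every $C\le X\le cR$, there is a point with $X/2-X^{7/8}\le x\le X$ and $|y|\le C\sqrt X$ at which

$$|u|^2\ge e^{-x^2-Cx}\ge e^{-d^2-Cd}.$$

**(C)** Define the mean vortex density in the exterior layer of width $S$ by

$$\bar n(S)=\frac{2}{|\partial D|\,S^2}\sum_{0<d(z_j)<S}\big(S-d(z_j)\big).$$

Then, uniformly as $S\to\infty$ and $S/R\to0$,

$$\frac4{9\pi}-o(1)\le\bar n(S)\le\frac1{2\pi}+o(1).$$

**(D)** For $\gamma=1$, the entire function $F$, in coordinates centered in the trap, has exponential type between $R-C$ and $R+C$.

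In the proof, $C$ and $c$ may change from line to line. In terms of $F$, Eq. (1) reads

$$\hat LF=\mathcal N,\qquad \mathcal N(z)=\frac1\pi\int F(w)^2\,\overline{F(w)}\,e^{z\bar w-2|w|^2}d^2w .\tag{4}$$

The second order operator $\hat L$ is obtained from $W$ by replacing $\bar z^jz^k$ with $\partial^jz^k$. For the weight $e^{-2|w|^2}$, multiplication by $e^{\bar aw}$ is adjoint to translation by $a/2$, as one checks on the reproducing kernel. Hence, for any $a$,

$$\mathcal N(z+a)=\frac1\pi\int F(w+a/2)^2\,\overline{F(w)}\,e^{z\bar w-2|w|^2}d^2w .\tag{5}$$

This is the structure $\bar F(\partial)[F(z/2)^2]$ found in [7]. It says that the tail at distance $d$ is generated by the tail at distance $d/2$.

We first need local bounds which do not depend on $R$. Let $\chi=e^{-\varepsilon|z-z_0|}$ with $0<\varepsilon\le1$. The Gaussian kernel of $\Pi$ gives

$$|\Pi(\chi u)-\chi u|\le C\varepsilon\chi\,\big(e^{-|z|^2/4}*|u|\big).$$

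Also $1+|W(w)|\le C(1+|W(z)|)(1+|z-w|)^2$. Testing Eq. (1) with $\Pi(\chi u)$ and using the Hölder and Young inequalities, we get

$$\int\chi\,(|u|^4-W|u|^2)\le C\varepsilon\int\chi\,\big[|u|^4+(1+|W|)|u|^2\big].$$

Fix $\varepsilon$ with $C\varepsilon\le1/2$. Then $\int\chi|u|^4\le3\int\chi(W+1)_+|u|^2$, and so $\int\chi|u|^4\le9\int\chi(W+1)_+^2$. The mean value inequality for $|F_{z_0}|^4$ now gives

$$|u(z_0)|^4\le C\int e^{-\varepsilon|z-z_0|}(W+1)_+^2\,d^2z .\tag{6}$$

Put $\kappa=\varepsilon/32$. By Eqs. (3) and (6), in any edge frame,

$$|u|\le C(1+|x|)^{1/2}\quad(x\le0),\qquad |u|\le Ce^{-4\kappa x}\quad(x\ge0).\tag{7}$$

Now let $W(\zeta)\ge2$. Since $W$ is concave and $|\nabla W|\le C$ in $D$, Eq. (6) gives

$$|u(\zeta+w)|^2\le CW(\zeta)(1+|w|).\tag{8}$$

In Eq. (2) take the normalized Gaussian centered at $\zeta$, with its phase chosen so that $\mathrm{Re}\int\bar uv=0$. This gives

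$$\frac3\pi\int|u(\zeta+w)|^2e^{-|w|^2}d^2w\ge W(\zeta)-1 .$$

By Eq. (8), the region $|w|>r_0$ contributes at most $W(\zeta)/4$ if $r_0$ is a large constant. Thus

$$\max_{|w|\le r_0}|u(\zeta+w)|\ge c\qquad\text{whenever }W(\zeta)\ge2 .\tag{9}$$

This is the only place where stability is used.

We turn to the upper bound (A). In an edge frame set

$$A(k)=\sup_z|F(z)|\,e^{-|z-k|^2/2}=\sup_z|u(z)|\,e^{kx-k^2/2}.$$

We will show that, for a large constant $C_1$,

$$A(k)\le e^{C_1k},\qquad\kappa\le k\le(1-\eta)d_* .\tag{10}$$

Taking $z=d$ and $k=\max(d,\kappa)$ then gives (A).

By Eq. (7), $A(k)\le C$ for $\kappa\le k\le4\kappa$. For larger $k$ we use induction in steps of length $\kappa$. In Eq. (5) put $a=k$, and bound the factors by means of $A(k/2-\kappa)$ and $A(2\kappa)$. The exponent in the integral becomes $-|w|^2/2+z\cdot w+3\kappa^2$, so

$$|\mathcal N(z)|\,e^{-|z-k|^2/2}\le2e^{3\kappa^2}A(2\kappa)A(k/2-\kappa)^2\le Ce^{C_1(k-2\kappa)},\tag{11}$$

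where $C$ does not depend on $C_1$.

Let $z_0=x_0+iy_0$ be a point where $A(k)$ is attained. The first and second derivative tests for the harmonic function $\ln|F|$ give $F'/F=\bar z_0-k$ and $|(F'/F)'|\le1$ at $z_0$. Consequently

$$\hat LF(z_0)=[\sigma+O(1/R)]\,F(z_0),\qquad\sigma=W(x_0-k/2,\;y_0-ik/2).\tag{12}$$

To see that $z_0$ exists, insert an additional factor $e^{-\varepsilon'|z|^2}$. The product has a maximum at some $z'$. For fixed $R$ and $k$, the same calculation gives $\sigma=-q(z')[1+O(\varepsilon')]+O(1+|z'|)$. If $z'$ were unbounded as $\varepsilon'\to0$, Eqs. (4) and (11) would force the maxima to tend to zero along a sequence, whereas they increase. So $z'$ has a limit point, which is the required $z_0$.

From Eq. (3),

$$-\mathrm{Re}\,\sigma\ge\frac{2R}h\Big(x_0-\frac k2\Big)+\frac R{h^2}\Big(x_0-\frac k2\Big)^2-\frac{h^2k^2}{4R^3}.\tag{13}$$

For $k\ge1$ and $x_0\ge k-1/2$, the right side is at least

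$$\frac{Rk}{h}\Big(1-\frac1k-\frac1{2h}-\frac k{d_*}\Big).$$

This exceeds $2$ once $k$ and $R$ are larger than a constant. For the remaining bounded $k$, the right side of Eq. (13) exceeds $2$ when $x_0$ is larger than a constant $C_0$. There are now three cases.

1. If $x_0\le C_0$, Eq. (7) gives $A(k)\le Ce^{C_0k}$.
2. If $x_0\le k-\kappa/2$, then $kx_0-k^2/2$ does not decrease when $k$ is replaced by $k-\kappa$. Hence $A(k)\le A(k-\kappa)$.
3. Otherwise $|\sigma|\ge2$, and Eqs. (4), (11) and (12) give $A(k)\le Ce^{C_1(k-2\kappa)}$.

For large $C_1$, each case yields Eq. (10). This proves (A).

For the lower bound we must exclude cancellations in the oscillating integral (5). The next lemma shows that a very small concavity of an upper envelope of $\ln|F|$ is enough. A similar role is played by convex weights in the Trèves inequality [8].

**Lemma.** Let $\ell\ge C$, $2\le W(\zeta)\le\ell^2$, $|Z|\le\ell^2$ and $P=F_\zeta$. Suppose that $P(Z)\neq0$ and that, for $w=s+it$,

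$$\ln\Big|\frac{P(Z+w)}{P(Z)}\Big|\le\begin{cases}\frac23t^2-s^2/(16\ell^{3/2}),&|s|\le\ell/2,\\[2pt]\frac23|w|^2,&|s|>\ell/2 .\end{cases}\tag{14}$$

Then there is a $w$ with $|s|\le\ell^{7/8}+1$ and $|t|\le1$ such that

$$\ln|P(2Z+w)|\ge2\ln|P(Z)|-C\ln^2\ell .\tag{15}$$

*Proof.* Put $T=\ell^{7/8}$ and $G(w)=P(Z+w/2)^2/P(Z)^2$. Then $|G(w)|\le e^{|w|^2/3}$ everywhere, and

$$|G(s+it)|\le e^{t^2/3-s^2/(32\ell^{3/2})}\qquad(|s|\le\ell).$$

For real $|\tau|\le T$ and large $\ell$, these two bounds give $|G(\tau+2w)|\le e^{11|w|^2/8}$ for all $w$. Let $\mathcal N_\zeta$ be the function (4) built from $P$. By Eq. (5),

$$J(\tau)\equiv\frac{\mathcal N_\zeta(2Z+\tau)}{P(Z)^2}=\frac1\pi\int G(\tau+2w)\,\overline{P(w)}\,e^{-2|w|^2}d^2w .$$

By Eq. (8), $|P(w)|\le C\ell(1+|w|)e^{|w|^2/2}$, so the integrand decays as $e^{-|w|^2/8}$ up to polynomial factors.

Let a hat denote the transform $\int_{-T}^T(\cdots)e^{-i\xi\tau}d\tau$. For $|w|\le T/4$, shifting the contour turns the transform of $G(\tau+2w)$ into $e^{2i\xi w}\hat G(\xi)$. The two end segments add at most

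$$4|w|\exp\big(\tfrac43|w|^2+2|\xi||w|-\ell^{1/4}/128\big).$$

The region $|w|>T/4$ carries the much smaller factor $e^{-T^2/256}$. Integrating over $w$ with the reproducing formula, we obtain

$$\Big|\hat J(\xi)-\tfrac12\overline{P(-i\xi)}\,\hat G(\xi)\Big|\le C\ell^2e^{C\xi^2-\ell^{1/4}/128}.\tag{16}$$

We have $G(0)=1$, $|G|\le1$ on $[-T,T]$, and $|G'|\le C$ on $[-1,1]$. Averaging $G$ with a fixed narrow Gaussian therefore gives $|\int\hat G(\xi)e^{-a\xi^2}d\xi|\ge\pi$ for a constant $a>0$. Since $|\hat G|\le2T$, it follows that $|\hat G|\ge c$ at some $|\xi|\le C\sqrt{\ln\ell}$. Since $|\hat G'|\le T^2$, we have $|\hat G|\ge c/2$ on an interval $I$ of length $c/T^2$ in this range.

We now use the minimum modulus theorem [9]. If $\phi$ is analytic for $|w|\le2e\rho$, $\phi(0)=1$ and $0<b<1$, then

$$\ln|\phi|\ge-\Big(2+\ln\frac{3e}{2b}\Big)\ln\max_{|w|\le 2e\rho}|\phi|$$

in $|w|\le\rho$, outside discs whose radii sum to at most $4b\rho$. Apply this to $P$, centered and normalized at the point supplied by Eq. (9), with $\rho=C\sqrt{\ln\ell}$ and $8b\rho=|I|/2$. It gives a point $\xi\in I$ with $|P(-i\xi)|\ge e^{-C\ln^2\ell}$.

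By Eq. (16), $|J(\tau)|\ge e^{-C\ln^2\ell}$ for some $|\tau|\le T$. Finally, Eq. (4) and the Cauchy estimates give

$$|\mathcal N_\zeta(2Z+\tau)|\le C\ell^4\max_{|w|\le1}|P(2Z+\tau+w)| .$$

This proves Eq. (15). ∎

To derive (B), we work in an edge frame and compare $\ln|F|$ with

$$\Psi(z)=-\lambda x+\sqrt x+\tfrac23y^2$$

in the strip $0\le x\le X$. The constant $\lambda$ will be large. We take $X$ large compared with $\lambda$, and $X\le cR$, with $c$ small enough for Eq. (10) to hold up to $k=X$. Then $\ln|F|\le C_1(1+x)+y^2/2$ in the strip. Hence $\ln|F|-\Psi$ attains its maximum $M$ over the strip at some $z_0=x_0+iy_0$.

By the three lines theorem, the function $\ln\sup_y|Fe^{2z^2/3}|$ is convex in $x$. By Eq. (9) it is at least $-C$ at some $x\in[-C,0]$, and by Eq. (7) it is at most $C$ one unit further left. It is therefore at least $-C(1+x)$ for $x\ge0$. Taking $x=\lambda/2$ gives $M\ge\lambda^2/4$ for large $\lambda$. On the other hand, $M\le C_1+2\lambda x_0-y_0^2/6$. Thus

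$$x_0\ge\lambda/9,\qquad y_0^2\le12\lambda x_0,\qquad|u(z_0)|^2\ge e^{-x_0^2-2\lambda x_0}.\tag{17}$$

Since $d(z_0)\ge x_0$, it remains to show that $x_0>X/2-X^{7/8}$.

Suppose the contrary. We apply the lemma with

$$\ell=x_0,\qquad\zeta=\nabla\Psi(z_0)=-\lambda+\frac1{2\sqrt{x_0}}+\frac{4i}3y_0,\qquad Z=z_0-\zeta .$$

We have $|\zeta|^2\le11\lambda X$. For small $c$, Eq. (3) then gives $W(\zeta)\ge\gamma^{-1/2}\lambda-C\ge2$. The bounds $W(\zeta)\le\ell^2$ and $|Z|\le\ell^2$ follow from Eq. (17).

The left side of Eq. (14) equals $\ln|F(z_0+w)/F(z_0)|-\zeta\cdot w$. When $z=z_0+w$ lies in the strip, this is at most

$$\sqrt{x_0+s}-\sqrt{x_0}-\frac s{2\sqrt{x_0}}+\frac23t^2,$$

which implies Eq. (14). When $z$ lies outside the strip, Eq. (14) amounts to

$$\ln|F(z)|\le M-\lambda x+\frac{x+x_0}{2\sqrt{x_0}}+\frac23(s^2+y^2).$$

For $x<0$ this follows from Eq. (7), because $|s|\ge|x|$ and $M$ is large. For $x>X$ we have $s\ge x/2\ge x_0$, and Eq. (10) with $k=x_0$ gives $\ln|F|\le C_1s+(s^2+y^2)/2$. This is sufficient when $X\ge36\lambda$.

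The lemma produces a point $z_1=2z_0-\zeta+w$, which still lies in the strip. Put $H(z)=\Psi(z)-\zeta\cdot z+|\zeta|^2/2$. In the strip, $\ln|F_\zeta(z-\zeta)|\le M+H(z)$, with equality at $z_0$. Hence Eq. (15) gives

$$M\le H(z_1)-2H(z_0)+C\ln^2x_0 .\tag{18}$$

Explicitly,

$$H=\Big[\sqrt x-\frac x{2\sqrt{x_0}}+\frac{(\mathrm{Re}\,\zeta)^2}2\Big]+\Big[\frac23(y-y_0)^2+\frac29y_0^2\Big].$$

The first bracket is maximal at $x=x_0$, where it exceeds $\sqrt{x_0}/2$. Since $|y_1-y_0|\le|y_0|/3+1$, the second bracket contributes at most $4/3$ to $H(z_1)-2H(z_0)$. Equation (18) therefore gives

$$\sqrt{x_0}/2\le4/3+C\ln^2x_0 .$$

This contradicts $x_0\ge\lambda/9$ when $\lambda$ is large, and (B) is proved.

In the symmetric trap $d_*=\infty$, and (A) shows that the type of $F$ is at most $R+C$. For the opposite bound, maximize

$$\ln|u|+x^2/2+\lambda x-\sqrt x=\ln|F|-\Psi+y^2/6$$

over all edge frames and all points with $0\le x\le X$. As before, the maximum is at least $\lambda^2/4$, and $x_0\ge\lambda/9$. If $x_0<X$, then $x$ must be stationary when $p$ moves along the circle with the point held fixed, which means $y_0=0$. In that frame $z_0$ also maximizes $\ln|F|-\Psi$, and $\zeta$ is real. So $W(\zeta)\ge2$ holds without the restriction $X\le cR$, and the argument above applies for all large $X$. It yields points with $d\to\infty$ and $|u|\ge e^{-d^2/2-\lambda d}$. The type is thus at least $R-\lambda$, which proves (D).

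We now count the vortices. Take any sequence of stable solutions and edge frames with $S\to\infty$ and $S/R\to0$, and set $v_S(z)=S^{-2}\ln|u(Sz)|$. The functions $v_S+|z|^2/2$ are subharmonic and locally bounded above. By Eq. (9) they do not tend to $-\infty$ locally uniformly.

By the compactness theorem for subharmonic functions [10], a subsequence of $v_S$ converges in $L^1_{\rm loc}$ to a function $v$, and $v(z)\ge\limsup v_S(z_S)$ whenever $z_S\to z$. The measures $S^{-2}\sum_j\delta_{z_j/S}$ then converge to $\varrho=(\Delta v+2)/2\pi$. Define the lower semicontinuous function $\omega=-v-x_+^2/2$. Equations (7), (9) and (10) give

$$\omega\ge0,\qquad\omega=0\ \ (x<0),\qquad\Delta\omega=1-2\pi\varrho\le1\ \ (x>0).\tag{19}$$

Edge frames at a mutual distance $O(S)$ differ by a rotation $O(S/R)$. Hence (B) shows that $\omega$ vanishes at some point of *every* horizontal segment $[X/2,X]\times\{y\}$.

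Fix $X>0$ and $y_c$, and put $\Lambda=X/3$. There is a zero $(x_c,y_c)$ of $\omega$ with $e_c=|x_c-X|\le\Lambda$. Suppose first that $0<e_c<\Lambda$. Consider the vertical strip of width $\Lambda$ which contains this zero and has the line $x=X$ as one side. In it, the function

$$\omega+\tfrac12|x-X|\,(\Lambda-|x-X|)$$

is nonnegative and superharmonic. With $\theta=\pi e_c/\Lambda$, the Poisson formula for the strip gives

$$\frac{e_c(\Lambda-e_c)}2\ge\frac1{2\Lambda}\int\frac{\sin\theta\;\omega(X,y)\,dy}{\cosh[\pi(y-y_c)/\Lambda]-\cos\theta}.$$

Using $-\cos\theta\le1$ and $\sin\theta\ge\theta(\pi-\theta)/\pi$, we eliminate the unknown $e_c$:

$$\int K(y-y_c)\,\omega(X,y)\,dy\le\frac{\Lambda^2}2=\frac{X^2}{18},\qquad K(y)=\frac{\pi/2\Lambda}{1+\cosh(\pi y/\Lambda)} .\tag{20}$$

Here $\int K=1$. The cases $e_c=0$ and $e_c=\Lambda$ follow from Fatou's lemma after a small change of $X$ and $\Lambda$. Integrating Eq. (20) over $y_c$ also shows that $\int_I\omega(x,y)\,dy\le C|I|$ for $0<x\le2$ and all intervals with $|I|\ge1$.

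Let $\varphi(y)=Y^{-1}\varphi_0(y/Y)$, where $\varphi_0$ is a fixed smooth probability density with compact support and $Y$ is large. Put $B(x)=\int\omega\varphi\,dy$. Averaging Eq. (20) with $\varphi(y_c)$ gives

$$0\le B(X)\le X^2/18+O(1/Y)\qquad\text{for }X\text{ near }1.$$

The second derivative of $B$ is a measure, so we may take $B$ continuous. It vanishes for $x\le0$, and its derivative jumps at $x=0$ by $-2\pi\int_{x=0}\varphi\,d\varrho$. Since $B\ge0$, this jump is zero, and $\varrho$ has no mass on the line $x=0$. Multiplying the last equation in (19) by $(1-x)\varphi(y)$ and integrating over $0<x<1$, we find

$$2\pi\int_{0<x<1}(1-x)\varphi\,d\varrho=\frac12-B(1)+O(Y^{-2}).\tag{21}$$

The right side lies between $4/9-C/Y$ and $1/2+C/Y$.

Let $\vartheta_j$ be the arclength from $p$ to the boundary point nearest to $z_j$, taken with its sign. Along our subsequence, the integral in Eq. (21) is the limit of

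$$I_p=S^{-2}\sum_{0<d(z_j)<S}\big(1-d(z_j)/S\big)\,\varphi(\vartheta_j/S).$$

The sequence was arbitrary, so the same bounds hold for $2\pi I_p$ up to $o(1)$, uniformly in $p$ and in the solution. The average of $I_p$ over $\partial D$ is exactly $\bar n(S)/2$. Letting $Y\to\infty$ proves (C).

We finally compare these results with earlier ones. The solution of Refs. [3,4] is a combination of about $R^2$ single-particle states. It has finitely many vortices, and its density beyond the edge falls as $e^{-2d^2}$. By (B), no stable solution has such a tail at large $R$. The interaction populates higher states and halves the exponent.

The existence of infinitely many vortices in the symmetric trap was proved in [7] by comparing polynomial degrees in Eq. (4). Our lemma can be viewed as a quantitative, local form of that argument. Gérard, Germain and Thomann [11] showed for the same trap that $|F|\le C_ae^{|z|^a}$ for every $a>1.226\ldots$, with a constant depending on the solution. Statement (D) gives the exact order, and the type up to a bounded error. The analysis in [6] concerns the bulk lattice and the excess mass at the edge of a circular cloud, and it uses a local density bound similar to Eq. (7).

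If $\ln|u|=-d^2/2$ held on average, the exterior vortex density would be $1/[2\pi(1+kd)]$, where $k$ is the curvature of the edge. For a circle this is $R/(2\pi|z|)$, in agreement with the $1/|z|$ law obtained for a trial function in [7]. We have not proved this equality. Statement (B) provides one point in each dyadic range of distances, and possible dips between these points account for the gap between $4/9$ and $1/2$ in (C). We also make no claim about distances beyond $d_*$.

In summary, the density of every stable LLL condensate in a harmonic trap of fixed anisotropy has a Gaussian tail with the sharp exponent $d^2$. The mean density of its invisible vortices next to the edge lies between $4/9$ and $1/2$ of the bulk value. Both results hold uniformly as the number of vortices grows.
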